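# The maximum signless Laplacian spectral radius for every order and size, and the sharp $A_\alpha$ threshold for quasi-stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n$ and $m$ we determine the graphs, and the connected graphs, with $n$ vertices and $m$ edges that have the largest signless Laplacian spectral radius. Up to a claw–triangle switch, every maximizer is one of three explicit graphs. For $1/2\le\alpha<1$ we show that the quasi-star maximizes the $A_\alpha$-spectral radius up to edge density $(2\alpha/(1+\alpha^2))^2-O(1/n)$, and that this constant is best possible. The proofs use no computer calculations.

## 1. Introduction

Let $\mathcal G_{n,m}$ be the set of graphs with $n$ vertices and $m$ edges, and let $\mathcal H_{n,m}$ be the set of connected ones. Let $\rho_\alpha(G)$ be the largest eigenvalue of Nikiforov's matrix $A_\alpha=\alpha D+(1-\alpha)A$ [7]. Then $q(G)=2\rho_{1/2}(G)$ is the largest eigenvalue of the signless Laplacian $Q=D+A$.

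### Previous results

For $\alpha=0$, the maximizers in $\mathcal G_{n,m}$ were found by Rowlinson [8]. The problem for $\mathcal H_{n,m}$, posed by Brualdi and Solheid [2], was recently solved by Stevanović [10].

For $\alpha\ge1/2$ both problems have remained open. Maximizers are threshold graphs [4, 6]. The connected problem with $m\le 2n-3$ was settled by Chang and Tam [3] for $q$, and by Li, Tam, Yu and Zhao [6] for $\alpha\ge1/2$. Zhang, Jin, Wang, Yang and Zhang [12] proved that the quasi-star is a maximizer in $\mathcal H_{n,m}$ when $\alpha\ge 1/2$, $n>30r$ and $m\le rn-\binom{r+1}2$.

The strongest result for $q$ is due to Wang, Ge, Gong and Yuan [11]. They proved that the quasi-star is a maximizer in $\mathcal H_{n,m}$ for $n\ge 5$ and $m<(n^2+10n-8)/8$, that is, up to edge density $1/4$. They also showed that the creation sequence of a connected maximizer has at most three pairs of blocks, and that the quasi-star and the connected quasi-complete graph can both fail to be maximizers.

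### New results

Write $m=\binom k2+t$ with $0\le t<k$. We use three graphs in $\mathcal G_{n,m}$.

* The *quasi-star* $S_{n,m}$ consists of the first $m$ pairs $(i,j)$, $1\le i<j\le n$, in lexicographic order.
* The *quasi-complete graph* $C_{n,m}$ is obtained from $K_k\cup(n-k)K_1$ by joining one outside vertex to $t$ clique vertices.
* The graph $P_{n,m}$ is defined only for $t\le2(n-k)$, and is omitted from all lists otherwise. It is obtained from $K_k\cup(n-k)K_1$ by joining one clique vertex to $t_1=\min(t,n-k)$ outside vertices, and a second clique vertex to $t-t_1$ of them.

Two graphs differ by a *switch* if they are built from $K_{1,3}$ and from $K_3\cup K_1$ by the same sequence of additions of isolated and dominating vertices. Such graphs have the same $q$ (see [11]). We write $G\sim G'$ if the graphs are isomorphic or differ by a switch.

**Theorem 1.** *Let $n\ge2$ and $n-1\le m\le\binom n2$.*

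*(a) The maximizers of $q$ in $\mathcal G_{n,m}$ are exactly the graphs with the largest $q$ among $S_{n,m}$, $C_{n,m}$, $P_{n,m}$, together with their switches.*

*(b) The maximizers of $q$ in $\mathcal H_{n,m}$ are exactly the graphs with the largest $q$ among*
$$S_{n,m},\qquad K_1\vee C_{n-1,m-n+1},\qquad K_1\vee P_{n-1,m-n+1},$$
*together with their connected switches.*

A maximizer has only one nontrivial component, so the case $m<n-1$ of (a) reduces to $n=m+1$. Lemma 4 and formulas (2), (3) give explicit equations for comparing the candidates. The next theorem shows that all three are needed. It also locates the transition, at density $16/25$, to within two values of $k$.

**Theorem 2.** *Let $m\ge n-1$, and let $G$ maximize $q$ in $\mathcal G_{n,m}$.*

*(a) If $5k\le4n-8$, then $G\sim S_{n,m}$. Hence the same holds in $\mathcal H_{n,m}$.*

*(b) If $5k\ge4n+2$, then $G\sim C_{n,m}$ or $G\sim P_{n,m}$. If also $2\le t\le n-k$, then $G\sim P_{n,m}$, and neither $S_{n,m}$ nor $C_{n,m}$ is a maximizer.*

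For $\alpha>1/2$ we determine how far the optimality of the quasi-star extends. Put
$$\theta=\frac{\sqrt{8m+1}-1}2,\qquad \kappa_\alpha=\frac{2\alpha}{1+\alpha^2}.$$
Thus $\theta(\theta+1)=2m$, and $\theta$ is Stanley's bound [9] for the adjacency spectral radius. Note that $\kappa_{1/2}=4/5$, in agreement with Theorem 2.

**Theorem 3.** *There is an absolute constant $L$ such that the following hold for $1/2<\alpha<1$ and $m\ge n-1$.*

*(a) If $n-\alpha\theta\ge L$, then $\rho_\alpha(G)\le\max\{\rho_\alpha(S_{n,m}),\theta\}$ for all $G\in\mathcal G_{n,m}$. In particular this holds for every $m$ once $(1-\alpha)n\ge L$.*

*(b) If $\theta\le\kappa_\alpha n-L$, then $S_{n,m}$ is the unique maximizer of $\rho_\alpha$ in both $\mathcal G_{n,m}$ and $\mathcal H_{n,m}$.*

*(c) Fix $\alpha$, and let $n\to\infty$ with $\theta/n\to\beta\in(\kappa_\alpha,1)$. Then the maximum in either class is $\theta-O(1)$, and for large $n$ it is not attained by $S_{n,m}$.*

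We do not compute $L$. The exact maximizers above the threshold for $\alpha>1/2$, and the range $0<\alpha<1/2$, are not treated here.

## 2. An additive formula for $q$

We use the known fact that every maximizer of $\rho_\alpha$ in $\mathcal H_{n,m}$, for $0\le\alpha<1$, is a threshold graph ([6]; see [12, §2]). The same follows for $\mathcal G_{n,m}$. Indeed, if there were two nontrivial components, we could glue one of largest spectral radius to another at a vertex and add an isolated vertex. This would increase $\rho_\alpha$.

Order the *cells* $(i,j)$, $1\le i<j\le n$, coordinatewise. The cell $(i,j)$ lies in *column* $i$ and *row* $j$. When the vertices are labelled by nonincreasing degree, the edge sets of threshold graphs are exactly the down-sets of cells. We call them *diagrams*.

In a diagram, either vertex $n$ is isolated or vertex $1$ is dominating. A switch exchanges the cells $(i,i+3)$ and $(i+1,i+2)$. It replaces a last column of length 3 by two last columns of lengths 2 and 1, or conversely. So a diagram has at most one switch, and $\sim$ is an equivalence relation.

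Fix $\lambda>n-1$. For numbers less than $\lambda$, write
$$[a_1,\dots,a_s]=\prod_{l=1}^s\frac1{\lambda-a_l}.$$
This is symmetric and strictly increasing in its arguments. Expanding the products shows that
$$[a',b']>[a,b]\qquad\text{if } a'<\min(a,b)\text{ and } a'+b'\ge a+b.\tag{1}$$

Give the cell $(i,j)$ the weight
$$w(i,j)=w_\lambda(i,j)=[i-1,i,j-3,j-2],$$
and let $w(G)$ be the total weight of a diagram. Since $w(i,i+3)=w(i+1,i+2)$, switches preserve weight. Also $w_\lambda(i+1,j+1)=w_{\lambda-1}(i,j)$.

Write $\langle R\rangle$ for the mean weight of a nonempty set $R$ of cells. Put $T(a,b)=\{(i,j):a<i<j\le b\}$. Then
$$\langle(a,b]\times(c,d]\rangle=[a,b,c-2,d-2],\tag{2}$$
$$\langle T(a,b)\rangle=[a-1,a,b-2,b-1]=w(a,b+1).\tag{3}$$
Formula (2) telescopes, since $[i-1,i]=[i]-[i-1]$. Formula (3) follows by induction on $b$. With $s=b-a$, adding row $b+1$ gives
$$\tbinom s2[a-1,a,b-2,b-1]+s[a,b,b-2,b-1]=\tbinom{s+1}2[a-1,a,b-1,b].$$

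For connected graphs, the next lemma is a reformulation of the scalar equation of [11, §2.1]. The advantage of this form is that the cell weights do not depend on the graph, not even on its clique number.

**Lemma 4.** *Let $G$ be a diagram on $n$ vertices and let $\lambda>n-1$. Then $q(G)-\lambda$ has the same sign as $2\lambda(\lambda+1)w_\lambda(G)-1$.*

*Proof.* Put $X=\frac1{2\lambda(\lambda+1)}-w_\lambda(G)$ and $b=\lambda-n+2$. We construct by induction a vector $x$ with
$$(\lambda I-Q)x=\lambda X\mathbf 1,\qquad \mathbf 1^Tx=\frac1\lambda-(\lambda+b)X.\tag{4}$$
For $n=1$ take $x=(X)$. When an isolated vertex is added, append the coordinate $X$.

Suppose $G=K_1\vee H$, and let $x',X'$ belong to $H$ and $\lambda-1$. Column 1 has weight $\frac1{\lambda(\lambda-1)}\big(\frac1b-\frac1{\lambda+1}\big)$, so $X'=X+\frac1{\lambda(\lambda-1)b}$. Put
$$Y=\frac1{\lambda b}-X=\frac1{(\lambda-1)b}-X'.$$
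Then $\mathbf 1^Tx'=bY-(\lambda-1)X'$ and $(\lambda-1)X'-Y=\lambda X$. Hence $x=(Y,x')$ satisfies (4).

If $X=0$, then (4) shows that $\lambda$ is an eigenvalue, so $\lambda\le q(G)$. If $\lambda=q(G)$, multiplying the first equation of (4) by a nonnegative eigenvector gives $X=0$. Finally, if $G$ has an edge, then $2\lambda(\lambda+1)w_\lambda(G)$ decreases strictly to $0$ on $(n-1,\infty)$. The lemma follows. ∎

## 3. Diagrams of maximum weight

Call $(n,m,\lambda)$ *admissible* if $0\le m\le\binom n2$, $\lambda>n-1$ and $\lambda\ge2k-2$. For such a triple, a diagram with $n$ vertices and $m$ cells is *optimal* if it has maximum weight. We omit the subscripts of $S,C,P$ when they are clear.

**Theorem 5.** *Every optimal diagram is equivalent under $\sim$ to $S$, $C$ or $P$.*

This is a weighted analogue of the theorem of Ahlswede and Katona [1] on the sum of the squared degrees, which corresponds to $\lambda\to\infty$.

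Optimality is hereditary. If $H\cup K_1$ is optimal, then $H$ is optimal for $(n-1,m,\lambda)$. If $K_1\vee H$ is optimal, then $H$ is optimal for $(n-1,m-n+1,\lambda-1)$. Both triples are admissible, since in the second case $k$ drops by at least one.

Rectangles and the triangles $T(a,b)$ are distributive lattices, and $w$ is increasing. By the FKG inequality [5], increasing functions on a finite distributive lattice are nonnegatively correlated under the uniform measure. So if $R$ is a rectangle or a triangle,
$$\langle \text{any nonempty down-set of }R\rangle\le\langle R\rangle\le\langle\text{any nonempty up-set of }R\rangle.\tag{5}$$

**Lemma 6.** *Let $G$ be optimal, with $m\geq1$. Let $j$ be the last nonempty column of $S$, and let $(j,h)$ be the top cell of column $j$ of $G$. If $j=1$ or $[0,n-2]>[j,h-1]$, then $G\sim S$.*

*Proof.* Column $j$ of $G$ is nonempty, because the first $j-1$ columns hold fewer than $m$ cells. Assume $G\ne S$. Then $h<n$. Put $\pi=w(j,h+1)=[j-1,j,h-2,h-1]$.

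The set $G\setminus S$ consists of a down-set of $T(j,h)$ and of cells $(j,l)$ with $l\le h$. By (3) and (5), its mean weight is at most $\pi$.

The set $S\setminus G$ consists of cells $(j,l)$ with $l>h$ and of an up-set of $(0,j-1]\times(h,n]$. This rectangle is empty or has mean weight $[0,j-1,h-2,n-2]>\pi$. So $\langle S\setminus G\rangle\ge\pi$.

The two sets have the same size, so optimality forces both means to equal $\pi$. Hence $S\setminus G=\{(j,h+1)\}$ and $G\setminus S=\{(j+1,j+2)\}$. As $w(j+1,j+2)=w(j,j+3)$, we get $h=j+2$. This is a switch. ∎

**Lemma 7.** *Let $G$ be optimal and $k<n$. If row $k+1$ of $G$ has $d>2(n-k)$ cells, then $G\sim C$.*

*Proof.* Assume $G\neq C$, and note that $d<k$. Put $\pi=w(d,k+1)=[d-1,d,k-2,k-1]$. The set $C\setminus G$ consists of an up-set of $T(d,k)$ and of cells $(i,k+1)$ with $i>d$. So its mean weight is at least $\pi$.

The set $G\setminus C$ consists of cells $(i,k+1)$ with $i\le d$ and of a down-set of $(0,d]\times(k+1,n]$. If this rectangle is nonempty, its mean weight is $[0,d,k-1,n-2]$. This is less than $\pi$ exactly when
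$$(d-1)(\lambda-k+2)>\lambda(n-k),$$
which holds because $2(\lambda-k+2)>\lambda$.

As before, optimality forces $G\setminus C=\{(d,k+1)\}$ and $C\setminus G=\{(k-1,k)\}$, with equal weights. So $d=k-2$, and this is a switch. ∎

Let $F(V,N)$ be the diagram on $n$ vertices obtained from $T(0,V)$ by adding $N$ cells in lexicographic order. Thus $P=F(k,t)$.

**Lemma 8.** *Let $G$ be optimal and $G\not\sim S$. Write $U=n-V$.*

*(a) If $G=F(V,N)$ and $U\ge2$, then $V\ge2U+\lfloor N/U\rfloor$.*

*(b) If $G\subseteq T(0,V)$ and $U\ge3$, then $V\ge2U+1$.*

*Proof.* In (a), delete $\lfloor N/U\rfloor$ dominating vertices to reduce to the case $N<U$.

Suppose the conclusion fails. The first $U-1$ columns have room for $(U-1)V+\binom U2$ cells. In (a) we have $m\le(U-1)V+U-1$, and in (b) we have $m\le(U-1)V+U$. So in both cases $j\le U-1$ in Lemma 6. Either $j=1$, or $h\le V$ and then $j+h-1\le n-2$. By (1), Lemma 6 gives $G\sim S$, a contradiction. ∎

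### Proof of Theorem 5

We use induction on $n$. The cases $n=1$ and $m=0$ are trivial. Let $G=H\cup K_1$ or $G=K_1\vee H$ be optimal. By induction, after a switch if necessary, $H$ is one of the three candidates. Every move of cells described below produces a diagram.

**Case 1: $G=H\cup K_1$, with $H=C$ or $H=P$.**

If $H=C$, then $G=C$. If $H=P$ and its added cells all lie in column 1, then $G=P$. Otherwise $n\ge5$, and we move the top cell of column 2 to $(1,n)$. Its old weight is at most $[1,2,n-4,n-3]$, and its new weight is $[0,1,n-3,n-2]$. By (1) this contradicts optimality.

**Case 2: $G=H\cup K_1$, with $H=S$.**

Let column $c+1$ be the last nonempty column of $H$, and let it have $r$ cells. Put $u=n-1-c$, so that $1\le r\le u-1$. If $c=0$, then $G=S$. If $u=2$, then $H$ is complete and $G=C$. So assume $c\ge1$ and $u\ge3$.

*Suppose $r\ge c$.* Move the top $c$ cells of column $c+1$ to $(0,c]\times\{n\}$. Their mean weight increases, since
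$$[c,c+1,r-1,c+r-1]\le[c,c+1,u-2,n-3]<[0,c,n-3,n-2].$$
Here (1) is applied to the pair $c+1,\ u-2$. This is a contradiction.

*Suppose $r<c<u$.* Move all of column $c+1$ to $(0,r]\times\{n\}$. The mean weight changes from $[c-1,c]\,[c+1,c+r-1]$ to $[0,n-3]\,[r,n-2]$. As $c\ge2$ and $n\ge2c+2$, both factors increase by (1). This is a contradiction.

*Suppose $c\ge u$.* Put $U=\lfloor(c-1)/2\rfloor$. Since $c\ge3$, we have $U\ge(c-1)/3$, and so
$$\binom{c+u}2-\binom{c+u-U}2=\frac{U(2c+2u-U-1)}2\ge\frac{c-1}3\cdot\frac{3u}2\ge\binom u2.$$
The graph $H$ misses fewer than $\binom u2$ edges, so $(n-1)-k\le U$. Row $k+1$ of $H$ has at least $c>2U$ cells. Lemma 7 gives $H\sim C$, and hence $G\sim C$.

It remains to treat $G=K_1\vee H$. If $H=S$, then $G=S$. Otherwise write $e(H)=\binom{V-1}2+t'$ with $0\le t'<V-1$, and put $U=n-V$. Then $G\supseteq T(0,V)$, so $\lambda\ge2V-2$. If $U\le1$, then $G=C$. Assume $U\ge2$ and $G\not\sim S$.

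**Case 3: $G=K_1\vee H$, with $H=P$.**

Here $G=F(V,N)$ with $U\le N\le3U$. If $N\le2U$, then Lemma 8(a) gives $N<V$, so $G=P$.

Otherwise $N=2U+r$ with $1\le r\le U$, and Lemma 8(a) gives $V\ge2U+2$. Move the $2U-2$ cells
$$\{1\}\times(V+r,n]\ \cup\ \{2\}\times(V+1,n]\ \cup\ \{3\}\times(V+1,V+r]$$
to $(3,2U+1]\times\{V+1\}$. Shifting the first group to column 3 would produce the rectangle $(1,3]\times(V+1,n]$. So the old mean weight is at most $[1,3,V-1,n-2]$. The new mean weight $[3,2U+1,V-2,V-1]$ is larger, because
$$(\lambda-1)(\lambda-n+2)-(\lambda-2U-1)(\lambda-V+2)=U(\lambda-2V+5)>0.$$
This is a contradiction.

**Case 4: $G=K_1\vee H$, with $H=C\ne P$.**

Now $t'\ge2$. Put $d=t'+1$ and $p=U-1\geq1$. Then $3\le d<V$ and
$$G=T(0,V)\ \cup\ (0,d]\times\{V+1\}\ \cup\ \{1\}\times(V+1,n].$$

If $d\le p+2$, move $(1,d]\times\{V+1\}$ to $\{2\}\times(V,V+d-1]$. By (1), the mean weight increases from $[1,d,V-2,V-1]$ to $[1,2,V-2,V+d-3]$. Hence $d\ge p+3$ and $V\ge p+4$. It follows that $V\ge2p+1$: this is immediate for $p\le3$, and otherwise it is Lemma 8(b) applied to $H$.

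Put $b=\lambda-V+1$. Then $b\ge2p$ and $b+2p\le\lambda\le2b$. Let $s=\min(p,V-d)$, and move $\{1\}\times(n-s,n]$ to $(d,d+s]\times\{V+1\}$. By (2), the weight increases provided that
$$\lambda(\lambda-1)(b-p+s)(b-p)>(\lambda-d)(\lambda-d-s)(b+1)b.\tag{6}$$

If $s=p$, then (6) follows from $d\ge p+3$ and
$$\lambda(b-p)-(\lambda-2p-3)(b+1)=(2p+3)(b+1)-(p+1)\lambda>0.$$

If $s=V-d$, the right side of (6) is $(b-1+s)\,b\,(b^2-1)$. Since $\frac{b-p+s}{b-1+s}\ge\frac{b-p+1}b$, it is enough to note that
$$(\lambda-1)(b-p+1)\ge\lambda(b-p)\ge(b+2p)(b-p)\ge b^2.$$
So (6) holds, a final contradiction. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** (a) Let $\lambda$ be the maximum of $q$ on $\mathcal G_{n,m}$. Then $\lambda\ge q(K_{1,n-1})=n$ and $\lambda\ge q(K_k)=2k-2$. By Lemma 4, the maximizers are exactly the optimal diagrams for $(n,m,\lambda)$. Apply Theorem 5.

(b) Let $\lambda$ be the maximum of $q$ on $\mathcal H_{n,m}$. Every connected diagram has the form $K_1\vee H$. By Lemma 4, it is a maximizer exactly when $H$ maximizes $w_{\lambda-1}$. Let $k'$ be the value of $k$ for $m-n+1$ edges. Then $\lambda\ge n$ and $\lambda\ge q(K_{k'+1})=2k'$, so $(n-1,m-n+1,\lambda-1)$ is admissible. Apply Theorem 5 to $H$. ∎

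**Proof of Theorem 2.** Put $U=n-k$ and $\lambda=q(G)$.

(a) Here $k\le4U-8$. Suppose that $G\in\{C,P\}$ and $G\not\sim S$. Let $j,h$ be as in Lemma 6. The first $2U-4$ columns have room for $(U-2)(2k+3)>\binom{k+1}2$ cells, provided $2U-4\le n$. So in all cases $j\le2U-4$.

We claim that $h\le k+1$ and $\lambda<2k$. This is clear for $G=C$. For $G=P$, Lemma 8(a) gives $k\ge2U$, and hence $k\ge8$. So $m>3k\ge2n$, which gives $j\ge3$ and $h=k$. The added cells of $P$ lie in $(0,2]\times(k,n]$, which has $2U\le k$ cells. At parameter $2k$, this rectangle has smaller mean weight than $(0,k]\times\{k+1\}$, because $(2k-2)(k-U+2)>k(k+1)$. So $w_{2k}(P)<w_{2k}(T(0,k+1))$. As $q(K_{k+1})=2k$, Lemma 4 gives $q(P)<2k$, proving the claim.

It follows that $j(\lambda-k)<\lambda(U-2)$, which says that $[0,n-2]>[j,k]$. Lemma 6 gives $G\sim S$, a contradiction.

(b) Here $k\ge4U+2$, and we may assume $U\ge1$. The first $2U+1$ columns have $(2U+1)(k-1)\le\binom k2$ cells, so they are full in $S$. By Lemma 7, if $S$ is optimal then $S\sim C$. If $2\le t\le U$, then (1) gives
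$$w(P)-w(C)=t\,[0,k-2]\big([1,k+t-2]-[t,k-1]\big)>0.\qquad∎$$

The proof of (b) works for every admissible $\lambda$. Applied to $(n-1,m-n+1)$, it therefore also describes the graphs $H$ for which $K_1\vee H$ is a maximizer in $\mathcal H_{n,m}$.

## 5. The case $\alpha>1/2$

Let $1/2<\alpha<1$ and $\tau=1-\alpha$. The matrix $A_\alpha(G)$ is positive semidefinite, with quadratic form $\sum_{ij\in E}(\alpha x_i^2+2\tau x_ix_j+\alpha x_j^2)$.

In place of the additive formula we use a resolvent sum. Induction on such sums, with comparison to graphs having nonintegral parameters, was used for $\alpha=0$ by Stevanović [10].

### 5.1. The resolvent sum

For $G\in\mathcal G_{n,m}$ and a positive $\lambda\ge\max(\rho_\alpha(G),\theta)$, put
$$\chi(G)=\mathbf 1^T(\lambda I-A_\alpha(G))^{-1}\mathbf 1,\qquad \chi^*=\frac1\lambda\Big(n+\frac{2m}{\lambda-\theta}\Big).$$
We set $\chi(G)=\infty$ if $\lambda=\rho_\alpha(G)$, and $\chi^*=\infty$ if $\lambda=\theta$. When $\theta$ is an integer, $\chi^*$ is the value of $\chi$ for $K_{\theta+1}$ together with isolated vertices. Write
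$$U=n-1-\theta,\quad M=n(n-1)-2m=U(n+\theta),\quad \mu=\lambda-\alpha n+1,\quad g=\lambda-\tau\theta.$$
If $G$ has a dominating vertex, then $\lambda>\alpha(n-1)$, so $\mu>0$.

Suppose $\mu>0$ and $M>0$, and let $\bar A=A_\alpha(\overline G)$. Since $\lambda I-A_\alpha(G)=\mu I+\bar A-\tau\mathbf 1\mathbf 1^T$, we have $\mathbf 1^T(\mu I+\bar A)^{-1}\mathbf 1=(\tau+1/\chi(G))^{-1}$. Define $\eta(G)$ by
$$\frac M{\mu+\eta(G)}=n-\frac{\mu}{\tau+1/\chi(G)}=\mathbf 1^T\bar A(\mu I+\bar A)^{-1}\mathbf 1.\tag{7}$$
Then $\eta(G)$ is a strictly increasing function of $\chi(G)$. The last expression shows that $\eta$, like $\mu$ and $M$, is unchanged when $(G,\lambda)$ is replaced by $(K_1\vee G,\lambda+\alpha)$.

With $\chi^*$ in place of $\chi(G)$, the middle expression in (7) equals $U(ng+\mu\theta)/(\lambda\mu+Ug)$. Hence
$$\chi(G)\le\chi^*\iff\eta(G)\le\eta^*(n,m,\lambda):=\frac{Mg+\mu\theta(n-1)}{ng+\mu\theta}.\tag{8}$$
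For fixed $n$ and $m$, the number $\eta^*$ is a decreasing function of $g/\mu$.

For $n-1\le m<\binom n2$, write
$$S=S_{n,m}=K_c\vee\big(K_{1,r}\cup(v-r)K_1\big),\qquad n=c+v+1,\quad c\ge1,\quad 0\le r<v.\tag{9}$$
Then $2m=c^2+c+2cv+2r$ and $M=v(v+1)-2r$.

**Lemma 9.** *Let $S$ be as in (9), and let $\lambda\ge\max(\rho_\alpha(S),\theta)$.*

*(a) If $\chi(S)\le\chi^*$, then $Mg\le\mu\theta(v+1+2r/c)$.*

*(b) If $\chi(S)>\chi^*$, then $vg>\mu\theta$.*

*Proof.* Restrict $\bar A$ to the $v+1$ non-dominating vertices. Let $\nu$ be its spectral measure with respect to $\mathbf 1$, which is supported on $[0,\infty)$. It has mass $v+1$ and first moment $M$. Its second moment is the sum of the squared degrees of $\overline S$, namely
$$vM-r(2v-r-1)\le vM-rv.$$
The quantity (7) equals $\int\frac z{\mu+z}\,d\nu(z)$. Apply Jensen's inequality to $z/(\mu+z)$ with the measure $d\nu$, and to $1/(\mu+z)$ with the measure $z\,d\nu$. This gives
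$$\frac M{v+1}\le\eta(S)\le v-\frac{rv}M\le v-\frac{2r}{n+v}.$$
The last step uses $M\le v(v+1)$ and $n\ge v+2$.

The lower bound and (8) rearrange to (a). If $g/\mu\le\theta/v$, then $\eta^*\ge\frac{M+v(n-1)}{n+v}=v-\frac{2r}{n+v}\ge\eta(S)$. This proves (b). ∎

### 5.2. Adding a dominating vertex

**Lemma 10.** *There is an absolute constant $\Lambda>0$ with the following property. Suppose $4\le m<\binom n2$, $\lambda>\max(\rho_\alpha(S),\theta)$, $\lambda-\alpha\theta\ge\Lambda$ and $\chi(S)\le\chi^*$. Then*
$$\eta^*(n,m,\lambda)\le\eta^*(n+1,m+n,\lambda+\alpha).$$

*Proof.* Let $\Sigma$ be the sum of the squared degrees of $S$. Jensen's inequality, used as above, gives $\lambda\chi(S)-n\ge2m/(\lambda-\Sigma/(2m))$. So $\Sigma\le2m\theta$. A star with $m\ge4$ edges has $\Sigma=m(m+1)>2m\theta$. Hence $m\ge n$, and (9) applies.

With $e=\theta-c$ we have $e(e+1)=2cU+2r$. Counting degrees gives
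$$0\ge\Sigma-2m\theta=cU(v-\theta)+r(r+1-2e)=cU(v-\theta-2)+(e-r)(e-r+1).$$
The last product is at least $-1/4$. If $v-\theta>2$, then $U=c+v-\theta>3$. Therefore
$$v\le\theta+2.1.\tag{10}$$
Since $\theta>2.37$, this implies $v^2-2<2\theta^2+3\theta$. As $M\le v(v+1)$ and $n\ge v+2$, we obtain
$$M<4m+n+\theta.\tag{11}$$

Let $\theta',g'$ belong to the triple $(n+1,m+n,\lambda+\alpha)$. After clearing the positive denominators, the difference of the two values of $\eta^*$ is
$$\mu(2m+n)(\theta'g-\theta g')+\mu^2\theta\theta'+\mu\theta g'-Mgg'.$$
We have $\theta'\ge\theta+1$ and $\mu-1\le g'\le g+\alpha-\tau$. Hence $\theta'g-\theta g'\ge\lambda-\alpha\theta\ge\mu-1$. So it suffices to prove
$$Mg(g+1)\le(4m+n+\theta)\,\mu(\mu-1).\tag{12}$$

Suppose (12) fails along a sequence of parameters $(\alpha,n,m,\lambda)$ with $\lambda-\alpha\theta\to\infty$. Note that $\mu=\lambda-\alpha\theta-\alpha U+\tau$. After passing to a subsequence, there are three cases.

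* *$n$ and $m$ are fixed.* Then $\mu\to\infty$ and $g/\mu\to1$, so (11) gives (12).
* *$n\to\infty$ and $v$ is bounded.* Then $M$ and $U$ are bounded, and $\mu\to\infty$. Also $g/\mu\le1+n/\mu=o(n)$, while $m/n^2\to1/2$. So (12) holds.
* *$v\to\infty$.* By (10) and $\theta^2\le2(c+1)(c+v)$, also $c\to\infty$. Since $M/v^2\to1$, Lemma 9(a) gives $g/\mu\le(1+o(1))\theta/v$. As $g\ge\theta/2$, it follows that $\mu\to\infty$. The left side of (12) is then at most $(2+o(1))m\mu^2$, so (12) holds.

Each case is a contradiction. ∎

### 5.3. The induction

**Proposition 11.** *Suppose $\lambda>\theta$, $\lambda-\alpha\theta\ge\Lambda$, and $\lambda\ge\rho_\alpha(G')$ for all $G'\in\mathcal G_{n,m}$. Let $G$ be a threshold graph that maximizes $\chi\in(0,\infty]$ on $\mathcal G_{n,m}$. Then either $G=S_{n,m}$, or $m\ge4$ and $\chi(G)\le\chi^*$.*

*Proof.* We use induction on $n$, the case $n=1$ being trivial.

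Suppose $G=K_1\vee H$ is not complete. The triple $(n-1,m-n+1,\lambda-\alpha)$ satisfies the hypotheses, because $\theta$ drops by at least 1 and $\rho_\alpha(K_1\vee H')>\rho_\alpha(H')+\alpha$ for every $H'$. By the invariance of $\eta$, the graph $H$ maximizes $\chi$ for this triple. If $H$ is a quasi-star, so is $G$. Otherwise, by induction, $e(H)\ge4$ and $\chi(S_{n-1,m-n+1})\le\chi(H)\le\chi^*$ for the smaller triple. Lemma 10 and (8) then give $\chi(G)\le\chi^*$.

Now suppose $G=H\cup K_1$. Adding an isolated vertex adds $1/\lambda$ to both $\chi$ and $\chi^*$. By induction we may therefore assume $H=S_{n-1,m}$. We may also assume $m\ge n-1$, since otherwise $G=S_{n,m}$. In particular $\lambda>\alpha(n-1)$.

Choose a nonzero $x\ge0$ with $(\lambda I-A_\alpha(G))x=\varepsilon\mathbf 1$, where $\varepsilon=1$ if $\chi(G)<\infty$ and $\varepsilon=0$ otherwise. It is positive on $H$. If $N(j)\setminus\{i\}\subseteq N(i)$, subtracting the equations at $i$ and $j$ gives
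$$(\lambda-\alpha d_i+\tau a_{ij})(x_i-x_j)=\sum_{l\in N(i)\setminus N[j]}(\alpha x_j+\tau x_l),\tag{13}$$
where $a_{ij}$ is the adjacency entry. In particular $x_i\ge x_j$.

The diagram $H$ has $a\ge1$ full columns followed by a last, possibly full, column of $s\ge1$ cells. That last column is a star $K_{1,s}$. Let $Y,Z,W,X_0$ be the values of $x$ on the first $a$ vertices, the centre of the star, its leaves, and vertex $n$, respectively.

**Step 1: the case $s\ge a$ is impossible.** We use Rowlinson's two-vector method [8], as in [12]. Form $G'$ by deleting $a$ edges of the star and joining vertex $n$ to the first $a$ vertices. Define $x',\varepsilon'$ for $G'$ in the same way. Let $Y'$ and $Z'$ be the values of $x'$ on the first $a$ vertices and on the centre. Let $X'$ be its common value on vertex $n$ and the detached leaves.

By the maximality of $\chi(G)$,
$$x'^T\big(A_\alpha(G')-A_\alpha(G)\big)x=\varepsilon\mathbf 1^Tx'-\varepsilon'\mathbf 1^Tx\le0.$$
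On the other hand, since $Z\le Y$, the left side divided by $a$ is
$$\begin{aligned}&Y'(\alpha Y+\tau X_0)+X'(\alpha X_0+\tau Y)-Z'(\alpha Z+\tau W)-X'(\alpha W+\tau Z)\\&\qquad\ge(Y'-Z')(\alpha Y+\tau X_0)-(W-X_0)(\alpha X'+\tau Z').\end{aligned}\tag{14}$$
By (13),
$$Y'-Z'\ge\frac{(a+1)(\alpha Z'+\tau X')}{\lambda-\alpha n+1},\qquad W-X_0\le\frac{(a+1)(\alpha X_0+\tau Y)}{\lambda-\alpha(a+1)}.$$
The first denominator is positive. It is strictly smaller than the second, since $n\ge a+3$ and $\alpha>1/2$. As $Y\ge X_0$ and $Z'\ge X'$, the right side of (14) is positive, a contradiction.

So $s<a$, and in particular $m\ge4$. If $H$ is complete, then $\chi(G)=\chi^*$. Otherwise write $H$ in the form (9). From here on, $c,v,r,\mu,g$ refer to $(n-1,m,\lambda)$. We have $(a,s)=(c,r)$ if $r\ge1$, and $(a,s)=(c-1,v+1)$ if $r=0$. In both cases $c\ge2$. Let $X$ be the value of $x$ on the vertices of degree $c$.

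**Step 2: we prove that**
$$\alpha Y^2+2\tau YX_0+\alpha X_0^2\le X(X+Y).\tag{15}$$
For $G'\in\mathcal G_{n,m}$ put $\Phi_{G'}(z)=2\varepsilon\mathbf 1^Tz-z^T(\lambda I-A_\alpha(G'))z$. By maximality, $\Phi_{G'}(z)\le\Phi_G(x)$ for all $G'$ and $z$.

Delete the $s$ edges of the star, and reset the values on its vertices to $\hat X=(\varepsilon+\tau aY)/(\lambda-\alpha a)$. The old and new values are both stationary points in these coordinates. Hence $\Phi$ drops by
$$(\varepsilon+\tau aY)\big(Z+sW-(s+1)\hat X\big)=s\hat X(Z+W),$$
where the equality follows by summing the equations for $x$ over the star. Now join vertex $n$ to $s$ of the first $a$ vertices. This raises $\Phi$ by $s$ times the left side of (15). So that left side is at most $\hat X(Z+W)$.

If $r=0$, then $Z=Y$, $W=X$ and $\hat X\le X$. If $r\ge1$, then $\hat X=X$ and $v\ge2$, and (13) gives
$$Y-Z\ge\frac{\alpha Z+\tau X}\mu\ge\frac{\alpha X+\tau Z}{\lambda-\alpha(c+1)}=W-X.$$
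In both cases (15) follows.

**Step 3: inequality (15) forces $\chi(H)\le\chi^*$.** Write $Y=(1+y)X$ and $X_0=(1-\sigma y)X$. By (13),
$$y\ge y_0:=v/\mu,\qquad\lambda\sigma y=c(1+\tau y).$$
Put $\phi(\sigma)=\alpha(1+\sigma^2)-2\tau\sigma$, so that $\phi(\sigma)\ge\alpha-\tau>0$. Then (15) reads $y\,\phi(\sigma)\le2\sigma-1$. In particular $\sigma>1/2$.

Suppose $\chi(H)>\chi^*$. Lemma 9(b) gives $y_0g>\theta$. Hence $\lambda y>\theta(1+\tau y)$, and so $\sigma<\sigma_0:=c/\theta\le1$. The function $(2\sigma-1)/\phi(\sigma)$ increases on $[1/2,1]$, since its derivative has numerator $2\alpha(1+\sigma-\sigma^2)-2\tau$. Therefore
$$y_0\,\phi(\sigma_0)\le2\sigma_0-1\le1.\tag{16}$$

Put $\delta=(\theta-c-2r)/(2c)$. Since $\sigma_0>1/2$, we have $\delta<1/2$. The edge count in (9) gives $c+v=(\theta^2+c^2)/(2c)+\delta$. Also $g=\mu+\alpha(c+v)-\tau(\theta+1)$. Substituting,
$$y_0g-\theta=\frac{\theta^2}{2c}\big(y_0\phi(\sigma_0)-2\sigma_0+1\big)+y_0(\alpha\delta-\tau)+\Big(\delta-\frac c2\Big).$$
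By (16), the first term is at most $0$. The second is at most $1/2$, since $\alpha\delta-\tau\le(\alpha-\tau)/2\le\phi(\sigma_0)/2$. The third is less than $-1/2$, since $c\ge2$. So $y_0g<\theta$, a contradiction.

Thus $\chi(H)\le\chi^*$, and the same bound follows for $G$. ∎

### 5.4. Proof of Theorem 3

Take $L=3\Lambda+36$.

(a) Let $\lambda$ be the maximum of $\rho_\alpha$ on $\mathcal G_{n,m}$, and suppose $\lambda>\theta$. Since $\lambda\ge\alpha(n-1)$, we have both $\lambda-\alpha\theta\ge\tau\lambda\ge\tau(n-1)/2$ and $\lambda-\alpha\theta\ge\alpha(n-1-\theta)$. Hence
$$3(\lambda-\alpha\theta)\ge n-1-\alpha\theta\ge3\Lambda.$$
Every maximizer of $\rho_\alpha$ is a threshold graph with $\chi=\infty>\chi^*$. By Proposition 11, it is $S_{n,m}$.

(b) The hypothesis of (a) holds. By the proof of (a), it suffices to show that $\rho_\alpha(S)>\theta$. Suppose not, and apply Lemma 9(a) with $\lambda=\theta$. This gives
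$$\theta+1-\alpha n\ge\frac{\alpha M}{v+1+2r/c}.$$
From $\theta\ge(n-1)/2$ and $m\le2c(n-1)$ we get $c\ge n/16$. Also $v\le\sqrt M+1$. So the right side is at least $\alpha(\sqrt M-34)$.

Put $N=n-\frac12$ and $z=\theta+\frac12$, so that $M=N^2-z^2$. Then
$$z-\alpha N-\alpha\sqrt{N^2-z^2}\ge-34.$$
As a function of $z\in[0,N)$, the left side has derivative at least 1, and it vanishes at $z=\kappa_\alpha N$. Hence $\theta\ge\kappa_\alpha n-35$, a contradiction.

(c) Put $\xi=\sqrt{1-\beta^2}$. The graph $S$ lies between two consecutive complete split graphs, whose independent sets have size $(\xi+o(1))n$. Their $2\times2$ quotient matrices show that $\rho_\alpha(S)/n$ tends to the larger root of
$$f(z)=(z-1)(z-\alpha+\xi)+\tau\xi^2.$$
We have $f(\alpha)<0$ and $f(\beta)=(1-\beta)(1-\xi-\alpha\beta)$. The condition $\beta>\kappa_\alpha$ is equivalent to $\beta>\alpha(1+\xi)$. Since $1-\xi=\beta^2/(1+\xi)$, it gives $f(\beta)>0$. So the larger root is less than $\beta$.

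By (a), both maxima are therefore at most $\theta$ for large $n$. The connected graph $K_1\vee C_{n-1,m-n+1}$ contains a clique of order $\theta-O(1)$. Hence both maxima are $\theta-O(1)$, which exceeds $\rho_\alpha(S)$ for large $n$. ∎

## References

[1] R. Ahlswede, G. O. H. Katona, Graphs with maximal number of adjacent pairs of edges, *Acta Math. Acad. Sci. Hungar.* 32 (1978), 97–120.

[2] R. A. Brualdi, E. S. Solheid, On the spectral radius of connected graphs, *Publ. Inst. Math. (Beograd)* 39(53) (1986), 45–54.

[3] T.-J. Chang, B.-S. Tam, Connected graphs with maximal $Q$-index: the one-dominating-vertex case, *Linear Algebra Appl.* 435 (2011), 2451–2461.

[4] D. Cvetković, P. Rowlinson, S. K. Simić, Eigenvalue bounds for the signless Laplacian, *Publ. Inst. Math. (Beograd)* 81(95) (2007), 11–27.

[5] C. M. Fortuin, P. W. Kasteleyn, J. Ginibre, Correlation inequalities on some partially ordered sets, *Comm. Math. Phys.* 22 (1971), 89–103.

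[6] S. Li, B.-S. Tam, Y. Yu, Q. Zhao, Connected graphs of fixed order and size with maximal $A_\alpha$-index: the one-dominating-vertex case, *Linear Algebra Appl.* 662 (2023).

[7] V. Nikiforov, Merging the $A$- and $Q$-spectral theories, *Appl. Anal. Discrete Math.* 11 (2017), 81–107.

[8] P. Rowlinson, On the maximal index of graphs with a prescribed number of edges, *Linear Algebra Appl.* 110 (1988), 43–53.

[9] R. P. Stanley, A bound on the spectral radius of graphs with $e$ edges, *Linear Algebra Appl.* 87 (1987), 267–269.

[10] D. Stevanović, The maximum spectral radius of connected graphs with prescribed order and size, arXiv:2610.34905.

[11] D.-J. Wang, H.-Y. Ge, S.-C. Gong, B.-J. Yuan, Connected graphs having maximum signless Laplacian spectral radius, arXiv:2611.07429.

[12] J. Zhang, Y.-L. Jin, H. Wang, J.-X. Yang, X.-D. Zhang, Extremal graphs for the maximum $A_\alpha$-spectral radius of graphs with order and size, arXiv:2511.06643.
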